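\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\wh{\widehat}
\newcommand\ov{\overline}
\newcommand\ab{\mathrm{ab}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\conv{\mathrm{Conv}}
\newcommand\cone{\mathrm{Cone}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\title{Root polytopes and nested roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cellini and Marietti that, in types $A_n$ and $C_n$, the borders of certain abelian ideals yield a unimodular triangulation of the root polytope which restricts to the positive root polytope. The two types are treated together. The simplex containing a point is found by laying out the coordinates of the point on a segment and folding the segment in half. We also obtain the restriction property for every ad-nilpotent ideal.
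\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a root system of type $A_n$ or $C_n$, with positive roots $\Phi^+$ and Weyl group $W$. Its root polytope $\mc P$ is the convex hull of $\Phi$, and its positive root polytope $\mc P^+$ is the convex hull of $\Phi^+\cup\{0\}$.

In \cite{CM}, Cellini and Marietti triangulate these polytopes by means of the abelian ideals of a Borel subalgebra. Each long simple root $\al$ determines a facet of $\mc P$ and, through the affine Weyl group, a family $\mc I_\ab(\al)$ of abelian ideals. Their main result has two parts. First, the borders of these ideals are bases of the root lattice and triangulate the facet, compatibly with inclusion of ideals (Theorem \ref{facet}). Second, moving the simplices by minimal length coset representatives and coning from the origin gives a triangulation of $\mc P$ that restricts to $\mc P^+$ (Theorem \ref{global}). Our purpose is to give a simpler proof of both parts. The hyperplane arrangement also studied in \cite{CM} is an independent topic, which we do not consider.

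The proof in \cite{CM} draws on the classification of the faces of $\mc P$ and on Panyushev's structure theory of abelian ideals \cite{Pa}. It establishes the triangulation of a facet, its unimodularity, and the restriction to $\mc P^+$ by three arguments in type $A$ and three others in type $C$; in type $A$ it quotes the staircase triangulation of a product of simplices. Cellini \cite{Ce} later triangulated the facets in all types, by a uniform construction whose proof includes a case analysis. The main theorems of \cite{Ce} do not concern $\mc P^+$. In type $A$, the triangulation of $\mc P^+$ goes back to \cite{GGP}, and that of $\mc P$ appears in \cite{ABHPS}; see also \cite{EHR}.

We work in the opposite order, starting with the whole space. We view each root as an interval in an ordered alphabet, and call a set of roots a nest if its intervals form a chain and no two endpoints are opposite letters. All the geometry is contained in two facts. Every vector is, in exactly one way, a positive combination of a nest (Lemma \ref{fold}). If the vector lies in the cone on an ideal of $\Phi^+$, its nest lies in that ideal (Lemma \ref{exchange}). The first fact gives the triangulation and its unimodularity. The second gives, at the same time, the restriction to $\mc P^+$ and to the abelian ideals. It then remains to recognize the simplices of \cite{CM} as nests. We use no result on faces or triangulations of polytopes. Beyond textbook facts on Weyl groups, we quote only Peterson's correspondence, which is needed to define $\mc I_\ab(\al)$.

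The two lemmas adapt known ideas. Laying out coordinates on a segment is the abacus model of Edelsbrunner and Grayson \cite{EG}. On a facet of type $A$, folding amounts to the northwest corner rule for transportation problems, and on the standard facet of type $C$ it is a closed form of the iteration in \cite[Section 8]{CM}. The second lemma is an exchange argument of Monge type \cite{Ho}. Its moves are quadratic relations among roots, of the kind used in \cite{GGP}, \cite{OH} and \cite{Ce}. It is also known that the type $A$ root polytope is a section of a cross-polytope (see \cite{EHR}). What we add is that a single ordering of the signed coordinates makes these ideas work on the whole polytope, for both types and for all ideals.

Section \ref{pre} sets up the notation, and Section \ref{statements} describes the borders and states the two theorems. In Section \ref{nests} we triangulate $\mc P$ by nests. In Section \ref{borders} we match nests with borders and deduce the theorems.

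\section{Preliminaries}\label{pre}

We write $[a,b]$ for the set of integers $c$ with $a\le c\le b$, and $[b]=[1,b]$. Our references for root systems and Coxeter groups are \cite{Bou} and \cite{BB}.

\subsection{Root systems}
Let $m=n+1$ in type $A_n$ and $m=n$ in type $C_n$, and let $\ep_1,\dots,\ep_m$ be the standard basis of $\mathbb R^m$. The span $E$ of $\Phi$ is the hyperplane $x_1+\dots+x_m=0$ in type $A$, and is $\mathbb R^m$ in type $C$. We call the elements of $[2m]$ \emph{letters}. The \emph{opposite} of the letter $a$ is $\ov a=2m+1-a$, and we set $\ep_{\ov a}=-\ep_a$. Thus the letters, in increasing order, stand for
$$
\ep_1,\ \dots,\ \ep_m,\ -\ep_m,\ \dots,\ -\ep_1 .
$$
In both types, \emph{the roots are the nonzero vectors $\ep_a+\ep_b$ lying in $E$}, and such a root is positive if and only if $a<\ov b$. In type $A$, lying in $E$ means that exactly one of $a,b$ is in $[m]$. A root determines its two letters. We use the following notation.

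\medskip
\begin{tabular}{ll}
$\la a,b\ra$ & the root $\ep_a+\ep_b$, written with $a\le b$,\\
$L(X)$ & the set of letters of the roots in $X\subseteq\Phi$,\\
$\Pi$ & the set of simple roots $\al_i=\ep_i-\ep_{i+1}$, $i\in[n]$,\\
$\Pi_\ell$ & the long simple roots: $\Pi$ in type $A$, $\{\al_n\}$ in type $C$,\\
$\theta$ & the highest root: $\ep_1-\ep_m$ in type $A$, $2\ep_1$ in type $C$.
\end{tabular}
\medskip

As usual, $\be\ge\ga$ means that $\be-\ga$ is a nonnegative combination of simple roots. The $\al_i$-coordinate of $x\in E$ is a positive multiple of $x_1+\dots+x_i$, and the value of this sum on $\ep_a$ decreases weakly with $a$. Hence, for roots $\ep_a+\ep_b$ and $\ep_c+\ep_d$,
\begin{equation}\label{mono}
a\le c\ \text{ and }\ b\le d\quad\Longrightarrow\quad \ep_a+\ep_b\ge\ep_c+\ep_d .
\end{equation}
No coordinate $x_i$ vanishes identically on $E$, so
\begin{equation}\label{span}
X\text{ spans }E\quad\Longrightarrow\quad L(X)\text{ meets every pair }\{a,\ov a\}.
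\end{equation}

Through $w(\ep_a)=\ep_{w(a)}$, the group $W$ consists of the permutations of the letters that commute with $a\mapsto\ov a$ and, in type $A$, preserve $[m]$. The minimal length representatives of the left cosets of the subgroup generated by the $s_\al$, $\al\in\Pi\setminus\{\al_k\}$, form the set
$$
W^k=\{w\in W\mid w(\Pi\setminus\{\al_k\})\subseteq\Phi^+\}.
$$

\subsection{Ideals}
An (ad-nilpotent) \emph{ideal} is a subset $I$ of $\Phi^+$ that contains every root greater than one of its elements. It is \emph{abelian} if no sum of two of its elements is a root. Following \cite{CM}, the \emph{border} $B(I)$ of an abelian ideal $I$ is the set of those $\be\in I$ for which there are no $\ga_1,\ga_2\in\Pi$, possibly equal, with
\begin{equation}\label{witness}
\be-\ga_1\in\Phi^+,\qquad \be-\ga_2\in\Phi^+,\qquad \be-\ga_1-\ga_2\in I.
\end{equation}

Let $\wh\Phi=\Phi+\mathbb Z\de$ be the affine root system, with additional simple root $\al_0=\de-\theta$, and let $s_0=s_{\al_0}$. An element $w$ of the affine Weyl group is determined by the set $N(w)=\{\ga\in\wh\Phi^+\mid w^{-1}(\ga)<0\}$. We recall two standard properties of these sets (see \cite[Sections 3.1 and 4.4]{BB}):
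\begin{gather}
N(s_0y)=\{\al_0\}\cup s_0N(y)\quad\text{for all }y\in W,\label{inv1}\\
N(w')=N(w)\sqcup\{\ga\}\quad\Longrightarrow\quad w'=s_\ga w.\label{inv2}
\end{gather}
By a result of Peterson \cite{Ko}, for each abelian ideal $I$ there is an element $w_I$ with $N(w_I)=\de-I$. For $\al\in\Pi_\ell$, one defines
$$
\mc I_\ab(\al)=\{I\text{ abelian ideal}\mid w_I^{-1}(2\de-\theta)=\al\}.
$$

\subsection{Root polytopes}
For $X\subseteq E$, let $\conv(X)$ be its convex hull, $\cone(X)$ the set of its nonnegative combinations, and $\conv_0(X)=\conv(X\cup\{0\})$. Thus $\mc P=\conv_0(\Phi)$ and $\mc P^+=\conv_0(\Phi^+)$. A \emph{triangulation} of a $d$-dimensional polytope is a finite set of $d$-simplices whose union is the polytope and any two of which meet in a common face, possibly empty. We use the norm
$$
\|x\|=\tfrac12(|x_1|+\dots+|x_m|),
$$
for which every root has norm $1$.

\section{Principal abelian ideals and the main results}\label{statements}

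Let $\al_k\in\Pi_\ell$, so that $k=n=m$ in type $C$. We set
$$
M_k=\{\be\in\Phi^+\mid\be\ge\al_k\},\qquad L_k=[1,k]\cup[m+1,2m-k].
$$
The ideal $M_k$ consists of the $\ep_i-\ep_j$ with $i\le k<j\le m$ in type $A$, and of the $\ep_i+\ep_j$ with $i,j\le m$ in type $C$. It is abelian, and it is the set of roots in the affine hyperplane $H_k$ of vectors with $\al_k$-coordinate $1$. The polytopes $F_k=\conv(M_k)$ are the standard parabolic facets of \cite{CM}.

The vectors $\ep_a$ with $a\in L_k$ are $\ep_1,\dots,\ep_k,-\ep_m,\dots,-\ep_{k+1}$. They form a basis of $\mathbb R^m$, and
\begin{gather}
M_k=\{\la a,b\ra\in\Phi\mid a,b\in L_k\},\label{Mk}\\
\Pi\setminus\{\al_k\}=\{\ep_c-\ep_{c+1}\mid c,c+1\in L_k\}.\label{Pik}
\end{gather}
Comparing the sums $x_1+\dots+x_i$ shows that \eqref{mono} has a converse on $M_k$:
\begin{equation}\label{order}
\la a,b\ra\ge\la c,d\ra\text{ in }M_k\quad\Longleftrightarrow\quad a\le c\ \text{ and }\ b\le d .
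\end{equation}

\begin{lem}\label{border}
If $I\subseteq M_k$ is an ideal, then $B(I)=\{\la a,b\ra\in I\mid \ep_{a+1}+\ep_{b+1}\notin I\}$.
\end{lem}

\begin{proof}
Let $\be=\la a,b\ra\in I$. If $\ep_{a+1}+\ep_{b+1}\in I$, then $\ga_1=\ep_a-\ep_{a+1}$ and $\ga_2=\ep_b-\ep_{b+1}$ are simple and satisfy \eqref{witness}, by \eqref{Mk} and \eqref{Pik}.

Conversely, assume \eqref{witness}. Since $I\subseteq H_k$, neither $\ga_i$ is $\al_k$. So $\ga_i=\ep_{c_i}-\ep_{c_i+1}$ as in \eqref{Pik}, and the three roots in \eqref{witness} lie in $M_k$. Their coordinates in the basis $(\ep_c)_{c\in L_k}$ are therefore nonnegative. This forces $c_1,c_2\in\{a,b\}$, with $c_1\ne c_2$ unless $a=b$. Hence $\ep_{a+1}+\ep_{b+1}=\be-\ga_1-\ga_2\in I$.
\end{proof}

We can now state the results of \cite[Theorems 5.7 and 5.8]{CM}. They will be proved in Section \ref{borders}.

\begin{thm}[Cellini--Marietti]\label{facet}
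Let $\al_k\in\Pi_\ell$. Then $M_k$ is the maximum of $\mc I_\ab(\al_k)$, and the following hold.
\begin{enumerate}
\item An ideal $I\subseteq M_k$ spans $E$ if and only if it belongs to $\mc I_\ab(\al_k)$.
\item If $I\in\mc I_\ab(\al_k)$, then $B(I)$ is a basis of the root lattice.
\item If $I\in\mc I_\ab(\al_k)$, then the simplices $\conv(B(J))$, with $J\in\mc I_\ab(\al_k)$ and $J\subseteq I$, form a triangulation of $\conv(I)$.
\end{enumerate}
For $I=M_k$ this is a triangulation of $F_k$.
\end{thm}

\begin{thm}[Cellini--Marietti]\label{global}
The set
$$
\mc T=\{w(\conv_0(B(I)))\mid \al_k\in\Pi_\ell,\ w\in W^k,\ I\in\mc I_\ab(\al_k)\}
$$
is a triangulation of $\mc P$, and its members contained in $\mc P^+$ form a triangulation of $\mc P^+$. Moreover, $\mc P^+=\mc P\cap\cone(\Phi^+)$.
\end{thm}

\section{Triangulation of $\mc P$: nests}\label{nests}

A set $R$ of roots is a \emph{nest} if
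\begin{itemize}
\item[(N1)] $L(R)$ contains no two opposite letters, and
\item[(N2)] there are no $\la a,b\ra,\la c,d\ra\in R$ with $a<c$ and $b<d$.
\end{itemize}
Condition (N2) says that the intervals $[a,b]$, for $\la a,b\ra\in R$, form a chain under inclusion. Subsets of nests are nests. A nest is \emph{full} if it has $n$ elements.

\begin{lem}\label{fold}
Each $x\in E$ has exactly one expression $x=\sum_{\be\in R}\lambda_\be\be$ in which $R$ is a nest and all $\lambda_\be>0$. In this expression $\sum\lambda_\be=\|x\|$, and the $\lambda_\be$ are integers if $x$ is in the root lattice.
\end{lem}

\begin{proof}
Let $r=\|x\|$. Cut the real segment from $0$ to $2r$ into consecutive pieces labelled $1,\dots,2m$, where piece $a$ has length $\max\{0,(x,\ep_a)\}$. We call this the \emph{ribbon} of $x$, and write $f(t)$ for the label at $t$, ignoring the finitely many cut points. Folding the ribbon at its midpoint gives
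\begin{equation}\label{folding}
x=\int_0^{2r}\ep_{f(t)}\,dt=\int_0^r\big(\ep_{f(t)}+\ep_{f(2r-t)}\big)\,dt .
\end{equation}
No two values of $f$ are opposite, so the last integrand is never zero. It lies in $E$, because in type $A$ the labels in $[m]$ fill exactly the first half of the ribbon. Hence it is a root. As $t$ grows, the interval $[f(t),f(2r-t)]$ shrinks. So \eqref{folding} is a positive combination of a nest, with coefficients adding up to $r$. If $x$ is in the root lattice, the $x_i$ are integers with even sum. Then $r$ and all cut points are integers, and so are the coefficients.

For uniqueness, let $x=\sum_{j=1}^s\lambda_j\la a_j,b_j\ra$ be a positive combination of a nest, listed from the largest interval to the smallest. Lay end to end segments of lengths $\lambda_1,\dots,\lambda_s,\lambda_s,\dots,\lambda_1$, with labels
$$
a_1\le\dots\le a_s\le b_s\le\dots\le b_1 .
$$
By (N1) nothing cancels in the sum, so the total length labelled $a$ is $\max\{0,(x,\ep_a)\}$. We have therefore built the ribbon of $x$, and folding it returns the given expression.
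\end{proof}

We denote the nest in Lemma \ref{fold} by $R(x)$.

\begin{exa}
In type $C_4$, the ribbon of $x=(3,2,-2,1)$ reads $1\,1\,1\,2\,2\,4\,\ov3\,\ov3$. After folding it becomes
$$
\begin{matrix}1&1&1&2\\ \ov3&\ov3&4&2\end{matrix}
$$
and the columns give $x=2(\ep_1-\ep_3)+(\ep_1+\ep_4)+2\ep_2$.
\end{exa}

\begin{cor}\label{basis}
Every nest is linearly independent, and every full nest is a basis of the root lattice.
\end{cor}

\begin{proof}
Let $R$ be a nest and $\sigma=\sum_{\be\in R}\be$. Adding a small multiple of a nontrivial linear relation on $R$ would give a second expression of $\sigma$, against Lemma \ref{fold}. Now let $R$ be full, hence a basis of $E$, and let $y$ be in the root lattice. For a large integer $t$, the coordinates of $y+t\sigma$ in the basis $R$ are positive. By Lemma \ref{fold} they are integers, and thus so are those of $y$.
\end{proof}

\begin{lem}\label{exchange}
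If $S$ is an ideal of $\Phi^+$ and $x\in\cone(S)$, then $R(x)\subseteq S$.
\end{lem}

\begin{proof}
Give the root $\ep_a+\ep_b$ the price $ab$. Prices are positive, so by compactness there is an expression of $x$ as a nonnegative combination of $S$ with least total price. By Lemma \ref{fold}, it suffices to show that its support is a nest. If it is not, we rewrite the sum of two roots of the support as a cheaper sum of roots in $S$. Applied to a small multiple of the two roots, this contradicts minimality.

If (N1) fails, the support contains roots $\ep_a+\ep_c$ and $\ep_{\ov c}+\ep_b$. Their sum $\ep_a+\ep_b$ is a root, since it is nonzero and lies in $E$. It is greater than both, so it is in $S$. It is cheaper because $a<\ov c$, the first root being positive.

If (N1) holds and (N2) fails, the support contains $\la a,b\ra$ and $\la c,d\ra$ with $a<c$ and $b<d$. Replace them by $\ep_a+\ep_d$ and $\ep_c+\ep_b$. These are nonzero by (N1), and lie in $E$ because in type $A$ we have $a,c\le m<b,d$. By \eqref{mono} they are roots greater than $\la c,d\ra$, so they are in $S$. The price drops by $(c-a)(d-b)>0$.
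\end{proof}

\begin{pro}\label{triangulation}
Let $S$ be either $\Phi$ or an ideal of $\Phi^+$. Then $\conv_0(S)=\mc P\cap\cone(S)$. If $S$ spans $E$, the simplices $\conv_0(R)$, for the full nests $R\subseteq S$, form a triangulation of $\conv_0(S)$.
\end{pro}

\begin{proof}
For each nest $R$, the set $\conv_0(R)$ is a simplex by Corollary \ref{basis}, and Lemma \ref{fold} gives
$$
\conv_0(R)=\{x\in E\mid R(x)\subseteq R,\ \|x\|\le1\}.
$$
So two such simplices $\conv_0(R)$ and $\conv_0(R')$ meet in their common face $\conv_0(R\cap R')$. Moreover,
$$
\conv_0(S)\ \subseteq\ \mc P\cap\cone(S)\ \subseteq\bigcup_{R\subseteq S\text{ nest}}\conv_0(R)\ \subseteq\ \conv_0(S).
$$
The middle inclusion holds because $\|x\|\le1$ on $\mc P$ and $R(x)\subseteq S$ on $\cone(S)$, by Lemma \ref{exchange} (or trivially, if $S=\Phi$). Hence these sets coincide. If $S$ spans $E$, the union of the $n$-dimensional simplices is closed and dense in $\conv_0(S)$, so the others can be omitted.
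\end{proof}

\section{Triangulation of $\mc P$: borders}\label{borders}

We first translate the definition of $\mc I_\ab(\al_k)$ into letters. The idea of discarding the roots orthogonal to $\theta$ is taken from \cite{Pa}.

\begin{pro}\label{letters}
Let $\al_k\in\Pi_\ell$. An abelian ideal $I$ belongs to $\mc I_\ab(\al_k)$ if and only if $L(I)=L_k$.
\end{pro}

\begin{proof}
Both conditions fail for $I=\emptyset$, so let $I\ne\emptyset$. No two letters of $L(I)$ are opposite, since two positive roots containing opposite letters add up to a root. Let $I_0$ be the set of roots in $I$ not orthogonal to $\theta$. It is an ideal, because $\theta$ is dominant. By \eqref{mono}, there are $p<q\le m$ in type $A$, and $p\le m$ in type $C$, such that
\begin{equation}\label{hook}
\begin{array}{lll}
A: & L(I)=[p]\cup[m+1,\ov q], & I_0=\{\ep_i-\ep_m,\ \ep_1-\ep_j\mid i\in[p],\ j\in[q,m]\},\\[3pt]
C: & L(I)=[p], & I_0=\{\ep_1+\ep_i\mid i\in[p]\}.
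\end{array}
\end{equation}

Add the roots $\be\in I\setminus I_0$ to $I_0$ one at a time, in order of decreasing height. Each intermediate set $J$ is an abelian ideal. By \eqref{inv2}, each step multiplies $w_J$ on the left by $s_{\de-\be}$, which fixes $2\de-\theta$. Hence $w_I^{-1}(2\de-\theta)=w_{I_0}^{-1}(2\de-\theta)$.

Let $z\in W$ be the permutation of $[m]$ that sends $1$ to $p$, in type $A$ also sends $m$ to $q$, and is increasing on the remaining indices. Its inversions are the pairs $(1,i)$ with $1<i\le p$ and, in type $A$, the pairs $(j,m)$ with $q\le j<m$. This says that
$$
N(z^{-1})=\{\theta-\be\mid\be\in I_0,\ \be\ne\theta\}.
$$
For these $\be$ we have $s_0(\theta-\be)=\theta-\be+\al_0=\de-\be$. So $w_{I_0}=s_0z^{-1}$ by \eqref{inv1}, and
$$
w_I^{-1}(2\de-\theta)=zs_0(2\de-\theta)=z(\theta).
$$
This root is $\ep_p-\ep_q$ in type $A$ and $2\ep_p$ in type $C$. By \eqref{hook}, it equals $\al_k$ exactly when $L(I)=L_k$.
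\end{proof}

By \eqref{Mk}, it follows that $\mc I_\ab(\al_k)$ consists of the ideals $I\subseteq M_k$ that use all the letters of $L_k$. In particular $M_k$ is its maximum and, by \eqref{span},
\begin{equation}\label{spanning}
\text{every ideal $I\subseteq M_k$ that spans $E$ belongs to $\mc I_\ab(\al_k)$.}
\end{equation}

\begin{pro}\label{match}
Let $I\in\mc I_\ab(\al_k)$. The full nests contained in $I$ are exactly the borders $B(J)$ with $J\in\mc I_\ab(\al_k)$ and $J\subseteq I$.
\end{pro}

\begin{proof}
Let $J\in\mc I_\ab(\al_k)$. Then $B(J)$ satisfies (N1), since its letters are in $L_k$. If $\la a,b\ra,\la c,d\ra\in J$ with $a<c$ and $b<d$, then $\ep_{a+1}+\ep_{b+1}$ is a root of $M_k$ and is $\ge\la c,d\ra$. It is thus in $J$, and $\la a,b\ra\notin B(J)$ by Lemma \ref{border}. So $B(J)$ is a nest.

The difference $b-a$ takes $n$ values on the roots $\la a,b\ra$ of the subset $J_0$ given by \eqref{hook}: from $m+1-k$ to $2m-k-1$ in type $A$, and from $0$ to $n-1$ in type $C$. For each value, the root of $J$ with that difference and largest $a$ lies in $B(J)$, by Lemma \ref{border}. Hence $|B(J)|\ge n$, and $B(J)$ is full by Corollary \ref{basis}.

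Conversely, let $R\subseteq I$ be a full nest and let $J\subseteq I$ be the ideal it generates. Then $J\in\mc I_\ab(\al_k)$ by Corollary \ref{basis} and \eqref{spanning}. If some $\la a,b\ra\in R$ were not in $B(J)$, we would have $\la a+1,b+1\ra\ge\la c,d\ra$ for some $\la c,d\ra\in R$. By \eqref{order}, this contradicts (N2). So $R\subseteq B(J)$, and both sets have $n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{facet}]
We have seen that $M_k$ is the maximum of $\mc I_\ab(\al_k)$. Statement (2) follows from Proposition \ref{match} and Corollary \ref{basis}, and (1) follows from (2) and \eqref{spanning}. By Propositions \ref{triangulation} and \ref{match}, the simplices $\conv_0(B(J))$, with $J\in\mc I_\ab(\al_k)$ and $J\subseteq I$, triangulate $\conv_0(I)$. Intersecting with $H_k$ gives (3), since $\conv_0(X)\cap H_k=\conv(X)$ for all $X\subseteq M_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
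We claim that the sets $w(B(I))$ occurring in $\mc T$ are exactly the full nests. A root $\ep_c-\ep_d$ is positive if and only if $c<d$. So, by \eqref{Pik}, an element $w\in W$ is in $W^k$ if and only if $w(c)<w(c+1)$ whenever $c,c+1\in L_k$. In type $A$ the inequality $w(k)<w(m+1)$ is automatic. Thus, in both types,
$$
W^k=\{w\in W\mid w\text{ is increasing on }L_k\}.
$$
Such a $w$ sends nests in $M_k$ to nests, so each $w(B(I))$ is a full nest.

Conversely, let $R$ be a full nest. By (N1) and \eqref{span}, $L(R)$ contains exactly one letter of each opposite pair. Put $k=n$ in type $C$, and $k=|L(R)\cap[m]|\in[n]$ in type $A$. The increasing bijection $L_k\to L(R)$ extends to a permutation $w$ of the letters commuting with $a\mapsto\ov a$. In type $A$ it preserves $[m]$, by the choice of $k$. Hence $w\in W^k$, and $w^{-1}(R)$ is a full nest in $M_k$. By Proposition \ref{match}, it is the border of an ideal in $\mc I_\ab(\al_k)$. This proves the claim.

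Since $\mc P^+$ contains no negative root, $\conv_0(R)\subseteq\mc P^+$ if and only if $R\subseteq\Phi^+$. The theorem is now Proposition \ref{triangulation} for $S=\Phi$ and $S=\Phi^+$.
\end{proof}

\begin{rem}
By the same proposition, $\mc T$ restricts to a triangulation of $\conv_0(S)$ for every ideal $S$ that spans $E$, abelian or not. Lemmas \ref{fold} and \ref{exchange} also show that an element $x$ of the root lattice lying in $\cone(S)$ is a sum of $\|x\|$ roots of $S$. By the triangle inequality, it is not a sum of fewer roots of $\Phi$. For $S=\Phi^+$ we recover Chiriv\`\i's result \cite{Ch} that length and positive length agree in types $A$ and $C$.
\end{rem}

\end{document}
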